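# A short proof of high-temperature decay in the $H^{2|2n}$ sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disertori, Durán Fernández and Fresta proved, by a fermionic cluster expansion, that the two-point function of the $H^{2|2n}$ model, $n\ge2$, decays when $\beta\lesssim 1/n$. We give a short, self-contained proof. A change of variables turns the two-point function into the mean of a nonnegative Green function. A one-dimensional integral then bounds this mean by the self-avoiding walk generating function at fugacity $\beta/(2n-3)$. All three cases of their theorem follow, in the larger range $\beta\lesssim n$.

## 1. Model and results

Let $\Lambda$ be a finite set, $n\ge2$ an integer, and $\beta,\varepsilon>0$. Let $J_{kl}=J_{lk}\ge0$ with $J_{kk}=0$, and put $W=\beta J$. Each site $k$ carries two real variables $x_k,y_k$ and $n$ pairs of Grassmann variables $\xi_k^\alpha,\eta_k^\alpha$. We write $\xi_k,\eta_k$ for the first pair; the other pairs are called $\bar\psi,\psi$ in [DDF]. Set
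$$
q_{kl}=\sum_{\alpha=1}^n\big(\xi_k^\alpha\eta_l^\alpha+\xi_l^\alpha\eta_k^\alpha\big),
\qquad z_k=\sqrt{1+x_k^2+y_k^2+q_{kk}} .
$$
Functions of nilpotent elements are defined by their finite Taylor expansions. The $H^{2|2n}$ model [Cr, DDF] is given by
$$
H=\sum_{\{k,l\}}W_{kl}\,(z_kz_l-x_kx_l-y_ky_l-q_{kl}-1)+\varepsilon\sum_k(z_k-1),
$$
$$
\langle F\rangle=\frac1Z\int\prod_k\Big(\frac{dx_k\,dy_k}{2\pi}\prod_\alpha\partial_{\xi_k^\alpha}\partial_{\eta_k^\alpha}\Big)\,\frac{F\,e^{-H}}{\prod_k z_k},
$$
where $Z$ is chosen so that $\langle1\rangle=1$. Throughout,
$$
\kappa=2n-3\ge1,\qquad \lambda=\beta/\kappa .
$$

**Theorem 1.** *For all $\Lambda,J,n,\beta,\varepsilon$ as above and all $i,j\in\Lambda$,*
$$
0\le-\langle\xi_i\eta_j\rangle\le\frac1\kappa\sum_{\gamma}\ \prod_{m=1}^{r}\lambda J_{\gamma_{m-1}\gamma_m}. \tag{1}
$$
*The sum is over self-avoiding walks $\gamma=(\gamma_0,\dots,\gamma_r)$ in $\Lambda$ from $i$ to $j$, of any length $r\ge0$.*

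**Theorem 2.** *Let $d\ge1$, and let $J$ be a coupling on $\mathbb Z^d$ of one of the three types below. There is a constant $C_0>0$, depending only on $J$ and the constants in its hypothesis, such that the following bounds hold whenever*
$$
C_0\beta\le 2n-3,
$$
*for all $n\ge2$, all $\varepsilon>0$, all finite $\Lambda\subset\mathbb Z^d$ and all $i,j\in\Lambda$.*

1. *If $J_{kl}=\mathbf 1_{|k-l|=1}$, then*
$$|\langle\xi_i\eta_j\rangle|\le\frac2\kappa\,(C_0\lambda)^{|i-j|}.$$

2. *If $J_{kl}\le Ce^{-a\,\mathrm{dist}(k,l)}$ for some $a>0$ and some metric with $\sup_k\sum_l e^{-\frac a2\mathrm{dist}(k,l)}<\infty$, then*
$$|\langle\xi_i\eta_j\rangle|\le\frac2\kappa\,(C_0\lambda)^{\mathbf 1_{i\ne j}}\,e^{-\frac a2\mathrm{dist}(i,j)}.$$

3. *If $J_{kl}\le C(1+|k-l|)^{-a}$ for some $a>d$, then*
$$|\langle\xi_i\eta_j\rangle|\le\frac2\kappa\,(C_0\lambda)^{\mathbf 1_{i\ne j}}\,(1+|i-j|)^{-a}.$$

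### Previous results

The best previous result for general $n$ is Theorem 1.1 of Disertori, Durán Fernández and Fresta [DDF]. It gives these three bounds under the hypothesis $C_0\beta n<1$, with $\beta n$ in place of $\lambda$ and a constant in place of $2/\kappa$. Since $\kappa\ge1$ and $\lambda\le\beta n$, Theorem 2 contains that result in full.

The proof in [DDF] is, to my knowledge, the only previous one for general $n$. It uses supersymmetric localisation, a polymer expansion, the Battle–Brydges–Federbush formula, Grassmann norms and exact single-site combinatorics.

For $n=1$, high-temperature decay is due to Disertori and Spencer [DS], and Collevecchio and Zeng [CZ] gave a short proof by fractional moments. For $n=2$, it follows from the arboreal gas representation and domination by percolation [BCHS, BCH].

### What is new, and what is borrowed

The new results are the bound (1) and the resulting proof of the theorem of [DDF]. The proof uses none of the machinery of [DDF]. Beyond calculus and linear algebra, it needs only the formulas for real and Grassmann Gaussian integrals. It also enlarges the range of $\beta$ from order $1/n$ to order $n$. In particular, the scale $1/n$, described as optimal in [DDF, Remark 1.2(i)], is not optimal for decay of the two-point function.

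The method comes from the case $n=1$.

- The variable $t$ below is the horospherical coordinate of [DSZ, Cr].
- Using the diagonal of the matrix as the integration variable is the idea of Sabot, Tarrès and Zeng [STZ]; see [SZ, LW] for the version with an external field.
- Removing one site at a time and integrating over its potential is the scheme of [CZ], which follows Aizenman and Molchanov [AM].

The observation added here is that the extra fermions change the power of the determinant in the Sabot–Tarrès–Zeng density from $-1/2$ to $\kappa/2>0$. The diagonal Green function then has conditional mean at most $1/\kappa$, uniformly in $\varepsilon$. No fractional moment and no estimate of $Z$ is needed. Every step is proved below, starting from the definition of the model.

## 2. Proof of Theorem 1

### 2.1. Green functions

For $V\in\mathbb R^\Lambda$ let $D=\operatorname{diag}(V)-W$, and let
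$$
\Omega=\{V\in\mathbb R^\Lambda: D\text{ is positive definite}\}\subset(0,\infty)^\Lambda .
$$
For $V\in\Omega$ and $A\subset\Lambda$, let $D_A$ be the principal submatrix indexed by $A$. Write $G^A=(D_A)^{-1}$ and $G=G^\Lambda$. Note that $G^A$ depends only on $(V_k)_{k\in A}$.

The symmetric matrix $T=(W_{kl}/\sqrt{V_kV_l})_{k,l\in A}$ has nonnegative entries, and $I-T$ is positive definite. Hence $|g^{\mathsf T}Tg|\le|g|^{\mathsf T}T|g|<1$ for every unit vector $g$, where $|g|$ is taken entrywise. So $\|T\|<1$, and the Neumann series gives
$$
G^A_{ij}=\sum_{\omega}\frac{W_{\omega_0\omega_1}\cdots W_{\omega_{r-1}\omega_r}}{V_{\omega_0}\cdots V_{\omega_r}}, \tag{2}
$$
where the sum is over all walks $\omega=(\omega_0,\dots,\omega_r)$ in $A$ from $i$ to $j$. We read off three facts.

**(a)** $0\le G^A_{ij}\le G_{ij}$ and $G_{ii}>0$.

**(b)** Every entry of $G$ is nonincreasing in each $V_k$.

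**(c)** For distinct $i,j\in A$, cutting the walk at its last visit to $i$ gives
$$
G^A_{ij}=G^A_{ii}\sum_{k\in A\setminus\{i\}}W_{ik}\,G^{A\setminus\{i\}}_{kj}.
$$

### 2.2. A change of variables

**Lemma 3.** *We have $-\langle\xi_i\eta_j\rangle=\mathbb E\,G_{ij}$, where $\mathbb E$ refers to the probability measure on $\Omega$ with density proportional to*
$$
p(V)=(\det D)^{\kappa/2}\exp\Big(-\frac12\sum_kV_k-\frac{\varepsilon^2}2\sum_{k,l}G_{kl}\Big). \tag{3}
$$

*Proof.* **From $x$ to $t$.** Keep all other variables fixed, and replace $x_k$ by $t_k\in\mathbb R$, where
$$
z_k+x_k=e^{t_k},\qquad z_k-x_k=e^{-t_k}(1+y_k^2+q_{kk}),\qquad \frac{dx_k}{z_k}=dt_k .
$$
The nilpotent term $q_{kk}$ is harmless here, as we check at the end of the proof. Define
$$
V_k=e^{-t_k}\Big(\varepsilon+\sum_lW_{kl}e^{t_l}\Big). \tag{4}
$$
Using $2(z_kz_l-x_kx_l)=(z_k+x_k)(z_l-x_l)+(z_l+x_l)(z_k-x_k)$, we obtain
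$$
H=\frac12\sum_k\big(V_k+\varepsilon e^{t_k}\big)+\frac12\sum_{k,l}D_{kl}\,y_ky_l+\sum_\alpha\sum_{k,l}D_{kl}\,\xi_k^\alpha\eta_l^\alpha+\text{const}.
$$
Put $h_k=e^{t_k}$. The matrix $D$ is positive definite, because for every $g\in\mathbb R^\Lambda$,
$$
\sum_{k,l}D_{kl}(h_kg_k)(h_lg_l)=\sum_{\{k,l\}}W_{kl}h_kh_l(g_k-g_l)^2+\varepsilon\sum_kh_kg_k^2 .
$$

At fixed $t$, all remaining integrals are Gaussian. The $y$-integral gives a constant times $(\det D)^{-1/2}$. Each of the $n$ Grassmann integrals gives $\det D$. Inserting $-\xi_i\eta_j$ gives an extra factor $G_{ij}$. Thus $-\langle\xi_i\eta_j\rangle$ is the mean of $G_{ij}$ under the normalised version of
$$
(\det D)^{n-1/2}\exp\Big(-\frac12\sum_k(V_k+\varepsilon h_k)\Big)\,dt. \tag{5}
$$

**From $t$ to $V$.** Equation (4) says that $Dh=\varepsilon\mathbf 1$. For each $V\in\Omega$, this equation has the unique solution $h=\varepsilon G\mathbf 1$, whose entries are strictly positive by (a). Hence $t\mapsto V$ is a diffeomorphism from $\mathbb R^\Lambda$ onto $\Omega$. Differentiating (4) gives
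$$
\frac{\partial V_k}{\partial t_l}=-h_k^{-1}D_{kl}h_l,\qquad\text{so}\qquad dV=\det D\;dt .
$$
Since $\sum_kh_k=\varepsilon\sum_{k,l}G_{kl}$ and $n-\frac32=\frac\kappa2$, the measure (5) becomes $p(V)\,dV$.

**Justification of the first substitution.** For $F=1$ or $F=\xi_i\eta_j$, the integrand is a Grassmann polynomial with constant coefficients times a smooth function of $x$, $y$ and $(q_{kk})_k$. In this function, replace the $q_{kk}$ by real parameters in $(-\frac12,\frac12)$. Then $x_k\mapsto t_k$ is an ordinary change of variable on $\mathbb R$. Moreover,
$$
z_kz_l\ge x_kx_l+y_ky_l,\qquad \max\big(|x_k|,\,|y_k|,\,e^{|t_k|},\,z_k^{-1}\big)\le4z_k .
$$
So, in either set of coordinates, the integrand and each of its parameter derivatives are $O(e^{-\varepsilon\sum_k z_k/2})$. By the same inequalities, they have integrable majorants independent of the parameters. We may therefore Taylor-expand both integrals at $q_{kk}=0$ under the integral sign, which gives the identity for nilpotent $q_{kk}$. This also shows that all the integrals above converge absolutely. ∎

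### 2.3. The one-site estimate

**Lemma 4.** *For every $i\in\Lambda$, we have $\mathbb E\big[G_{ii}\,\big|\,(V_k)_{k\ne i}\big]\le1/\kappa$.*

*Proof.* Let $B=\Lambda\setminus\{i\}$, and fix $(V_k)_{k\in B}$ with $D_B$ positive definite. The Schur complement
$$
s=V_i-\sum_{k,l\in B}W_{ik}G^B_{kl}W_{li}
$$
is a translate of $V_i$. We have $V\in\Omega$ if and only if $s>0$, and in that case $\det D=s\det D_B$ and $G_{ii}=1/s$. By (3), the conditional density of $s$ on $(0,\infty)$ is proportional to
$$
s^{\kappa/2}e^{-s/2}\,w(s),\qquad w(s)=\exp\Big(-\frac{\varepsilon^2}2\sum_{k,l}G_{kl}\Big)\in(0,1].
$$
By (b), $w$ is nondecreasing, so $(\kappa/s-1)\,w(s)\le(\kappa/s-1)\,w(\kappa)$ for every $s>0$. Therefore
$$
\int_0^\infty\Big(\frac\kappa s-1\Big)s^{\kappa/2}e^{-s/2}\,w(s)\,ds
\;\le\;2w(\kappa)\int_0^\infty\frac{d}{ds}\big(s^{\kappa/2}e^{-s/2}\big)\,ds=0,
$$
where the last equality uses $\kappa>0$. Thus the conditional mean of $\kappa G_{ii}-1$ is at most $0$. ∎

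### 2.4. Induction

For $i,j\in A\subset\Lambda$, let $S^A_{ij}$ be the sum over $\gamma$ in (1), restricted to self-avoiding walks in $A$. We show by induction on $|A|$ that
$$
\mathbb E\,G^A_{ij}\le S^A_{ij}/\kappa .
$$
If $i=j$, then $S^A_{ii}=1$, and the claim follows from (a) and Lemma 4. This covers $|A|=1$.

Let $i\ne j$ and $A'=A\setminus\{i\}$. The entries of $G^{A'}$ are nonnegative and do not depend on $V_i$. Applying first (c) and (a), then Lemma 4, and then the induction hypothesis, we get
$$
\mathbb E\,G^A_{ij}
\le\sum_{k\in A'}W_{ik}\,\mathbb E\big[G_{ii}\,G^{A'}_{kj}\big]
\le\sum_{k\in A'}\lambda J_{ik}\,\mathbb E\,G^{A'}_{kj}
\le\frac1\kappa\sum_{k\in A'}\lambda J_{ik}\,S^{A'}_{kj}
=\frac{S^A_{ij}}\kappa .
$$
Taking $A=\Lambda$ and using Lemma 3 gives the upper bound in (1). The lower bound follows from $G_{ij}\ge0$. ∎

## 3. Proof of Theorem 2

Regard $J$ as a matrix on $\mathbb Z^d$. Enlarging the sum in (1) to all walks in $\mathbb Z^d$ gives
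$$
|\langle\xi_i\eta_j\rangle|\le\frac1\kappa\sum_{r\ge r_0}\lambda^r(J^r)_{ij}. \tag{6}
$$
Here $r_0=\|i-j\|_1\ge|i-j|$ in case 1, and $r_0=\mathbf 1_{i\ne j}$ in cases 2 and 3, since shorter walks contribute nothing.

In each case there are a constant $K$ and a nonnegative matrix $f$ such that $f_{ii}=1$ and $Jf\le Kf$ entrywise.

1. Take $f_{ij}=1$ and $K=2d$.

2. Take $f_{ij}=e^{-\frac a2\mathrm{dist}(i,j)}$. The triangle inequality gives $J_{ik}f_{kj}\le Cf_{ik}^2f_{kj}\le Cf_{ik}f_{ij}$. So $K=C\sup_i\sum_kf_{ik}$ works.

3. Take $f_{ij}=(1+|i-j|)^{-a}$. One of $|i-k|$ and $|k-j|$ is at least $|i-j|/2$, which gives $f_{ik}f_{kj}\le2^af_{ij}(f_{ik}+f_{kj})$. So $K=2^{a+1}C\sum_{k\in\mathbb Z^d}(1+|k|)^{-a}$ works, and it is finite because $a>d$.

Since $I\le f$ entrywise, we have $J^r\le J^rf\le K^rf$. Set $C_0=2K$. The hypothesis $C_0\beta\le\kappa$ says that $K\lambda\le\frac12$, so (6) yields
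$$
|\langle\xi_i\eta_j\rangle|\le\frac{f_{ij}}\kappa\sum_{r\ge r_0}(K\lambda)^r\le\frac2\kappa\,(C_0\lambda)^{r_0}f_{ij}.
$$
As $C_0\lambda\le1$, this proves all three bounds. ∎

## 4. The constant $2n-3$ is sharp in Theorem 1

This remark is not needed for the proofs above. Fix $\Lambda$, $J$, $n$, and sites $i,j$ for which the right side of (1) is nonzero. Then the ratio of $-\langle\xi_i\eta_j\rangle$ to that right side tends to $1$ as $\beta,\varepsilon\to0$.

Indeed, $p\,\mathbf 1_\Omega$ converges pointwise on $(0,\infty)^\Lambda$ to $\prod_kV_k^{\kappa/2}e^{-V_k/2}$. It is dominated by this limit, by Hadamard's inequality $\det D\le\prod_kV_k$. Hence the normalised densities also converge. Under the limiting law, the variables $1/V_k$ are independent with mean $1/\kappa$. For each of the finitely many self-avoiding walks $\gamma$, Fatou's lemma gives
$$
\liminf_{\beta,\varepsilon\to0}\ \mathbb E\,\frac1{V_{\gamma_0}\cdots V_{\gamma_r}}\ge\kappa^{-r-1}.
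$$
Keeping only these walks in (2) gives a lower bound that matches (1). So the weight of a step at high temperature and small field is exactly $\beta J_{kl}/(2n-3)$ to leading order.
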